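\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\whp}{\textit{whp}}

\title{Rainbow Connection of Expanders and Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rainbow connection number $rc(G)$ is the least number of colors in an edge coloring of $G$ under which every two vertices are joined by a path with no repeated color. It is at least the diameter of $G$ and at least the number $b$ of bridges. This bound has the right order in several models of random graphs, while in general $rc(G)$ can be quadratic in the diameter even when $b=0$.

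We show that randomness is not needed for such results. Every connected graph satisfies $rc(G)\le b+O(\tmix)$, where $\tmix$ is the mixing time of its random walk, and $rc(G)\le b+O(\Phi^{-1}\log n)$, where $\Phi$ is its conductance. Hence $rc(G)=\Theta(\max\{b,\diam(G)\})$ for all bounded degree expanders. We also prove that $rc(G)=\Theta(\diam(G))$ for all connected vertex-transitive graphs, with an absolute constant that does not depend on the degree. For bridgeless graphs the same bounds hold for the oriented diameter.
\end{abstract}

\maketitle

\section{Introduction}

A path in an edge colored graph is \emph{rainbow} if no color occurs on it twice. Chartrand et al.\ \cite{CJMZ} defined the \emph{rainbow connection number} $rc(G)$ of a connected graph $G$ as the least number of colors that allows a rainbow path between every two vertices. Write $b=b(G)$ for the number of bridges of $G$. Any two bridges need different colors, and so
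\begin{equation}\label{trivial}
rc(G)\ge \max\{b,\diam(G)\}.
\end{equation}
This paper is about when \eqref{trivial} gives the right order of magnitude.

It does not always do so. Basavaraju, Chandran, Rajendraprasad and Ramaswamy \cite{BCRR} proved that a bridgeless graph of radius $r$ has $rc(G)\le r(r+2)$, and that this is attained by graphs of arbitrarily high connectivity. Better bounds are known for special families, such as graphs without long induced cycles \cite{BCRR} and Cayley graphs of abelian groups \cite{LLL}.

Random graphs behave much better. The range of constant diameter was studied by Caro et al.\ \cite{Caro}, He and Liang \cite{HL}, and Heckel and Riordan \cite{HR}. Frieze and Tsourakakis \cite{FT} proved that at the connectivity threshold $rc(G(n,p))$ is asymptotic to the larger of the diameter and the number of vertices of degree one, with high probability (\whp). For the random $r$-regular graph $G(n,r)$ they gave a polylogarithmic bound and conjectured that the diameter is again the answer. The order $O(\log n)$ was then established by Dudek, Frieze and Tsourakakis \cite{DFT} for $r\ge4$ and by Molloy \cite{Molloy} for $r=3$. Kam\v{c}ev, Krivelevich and Sudakov \cite{KKS} proved the bound $O(\log n/\log r)$ for $r\ge5$.

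The authors of \cite{KKS} asked which properties of $G(n,r)$ are responsible for these results. They showed that an $r$-regular graph of conductance $\Phi$ has $rc(G)=O(\Phi^{-1}\log n)$, provided that $r\ge\max\{64\Phi^{-1}\log(64\Phi^{-1}),324\}$. Their proof splits $G$ into two edge disjoint spanning expanders, so it needs a large degree. A large cubic graph does not even contain two edge disjoint spanning trees. We show that expansion alone is enough, and that symmetry alone is enough too.

Let $G=(V,E)$ be connected, with $n\ge2$ vertices. Put $\vol(U)=\sum_{x\in U}\deg(x)$ and $\pi(U)=\vol(U)/\vol(V)$. Let $\tau_A$ be the time at which simple random walk first visits the set $A$, and let
\[
H=\max\{\mathbf E_x\tau_A:\ x\in V,\ \pi(A)\ge1/2\}.
\]
Let $\tmix$ be the first time at which the walk, from every starting vertex, is within total variation distance $1/4$ of $\pi$. Either the simple or the lazy walk may be used here. Each block of $\tmix$ steps ends in a given set $A$ as above with probability at least $1/4$, so $H\le4\tmix$.

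Our first theorem makes no assumption on the degrees or the connectivity.

\begin{theorem}\label{thm:mix}
Every connected graph satisfies
\[
rc(G)\le b+500H\le b+2000\,\tmix .
\]
\end{theorem}

The second theorem has an edge version and a vertex version. In the edge version let $w(U)=\vol(U)$, and let $\partial(U)$ be the number of edges leaving $U$. In the vertex version let $w(U)=|U|$, and let $\partial(U)$ be the number of vertices outside $U$ with a neighbor in $U$. For each $j\ge0$ with $2^j\le w(V)/2$, let $\psi_j$ be the least positive integer such that $w(U)\le\psi_j\partial(U)$ whenever
\[
G[U]\text{ is connected},\qquad 2^j\le w(U)<2^{j+1},\qquad w(U)\le w(V)/2 .
\]
Put $\Psi=\sum_j\psi_j$. The usual ball growing argument gives $\diam(G)\le2\Psi$. We prove that a bound of the same order holds for $rc(G)-b$. The conductance $\Phi$ is the minimum of $\partial(U)/\vol(U)$, in the edge version, over nonempty sets with $\pi(U)\le1/2$.

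\begin{theorem}\label{thm:iso}
In both versions, every connected graph satisfies $rc(G)\le b+310\Psi$. In particular,
\[
rc(G)\le b+O(\Phi^{-1}\log n).
\]
\end{theorem}

The third theorem assumes no expansion. It applies to every Cayley graph of every finite group.

\begin{theorem}\label{thm:vt}
There is an absolute constant $A$ such that every finite connected vertex-transitive graph satisfies
\[
\diam(G)\le rc(G)\le A\diam(G).
\]
\end{theorem}

Here are some consequences of the first two theorems.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[(i)]
\item Graphs of bounded degree and conductance bounded away from zero satisfy $rc(G)=\Theta(\max\{b,\diam(G)\})$.
\item Let $G$ be $r$-regular, with all eigenvalues except the largest at most $\lambda<r$ in absolute value. Then $rc(G)\le b+O(1+\log n/\log(r/\lambda))$. In particular, \whp\ $rc(G(n,r))=O(\log n/\log r)$ for every fixed $r\ge3$, with an absolute constant.
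\item For fixed $c>1$, \whp\ the giant component of $G(n,c/n)$ satisfies $rc=b+O(\log n)$, and hence $rc=(1+o(1))b$.
\end{enumerate}
\end{corollary}

Part (ii) contains the bounds for $G(n,r)$ in \cite{FT,DFT,Molloy,KKS}, and Theorem \ref{thm:iso} contains the expander theorem of \cite{KKS}. We make no attempt to find the best constants, and our results do not determine the leading constant for $G(n,r)$.

The proofs also produce orientations. The \emph{oriented diameter} of a bridgeless graph is the least diameter of a strong orientation of it. Chv\'atal and Thomassen \cite{CT} showed that in the worst case it is quadratic in the diameter; see \cite{AFLR} for the sharp constant. For bridgeless $G$ we obtain oriented diameter at most $\min\{1000H,620\Psi\}$, and at most $2A\diam(G)$ if $G$ is vertex-transitive. The coloring and the orientation for Theorem \ref{thm:mix} can be found in deterministic polynomial time.

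Section \ref{sec:sketch} outlines the argument. Theorems \ref{thm:mix}, \ref{thm:iso} and \ref{thm:vt} are proved in Sections \ref{sec:mix}, \ref{sec:iso} and \ref{sec:vt}, and Section \ref{sec:concl} lists some open problems.

\section{Sketch of approach}\label{sec:sketch}

As in \cite{CT} and \cite{BCRR}, we grow a set of vertices, the \emph{core}, by attaching ears, and we use fresh colors in each round. In those papers a round reduces the distance to the core by one, which leads to quadratic bounds. We use rounds that achieve much more.
\begin{enumerate}[{\bf (a)}]
\item With $O(\diam(G))$ colors we build a core that cuts the graph into pieces, each of at most half the total weight.
\item A random walk now hits the core in expected time at most $H$. We show that every set outside the core has many outgoing edges along which the expected hitting time drops by at least $1/2$. A path made of such edges has length $O(H)$.
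\item We group the vertices into trees and select cells of size $\Theta(H)$ in them. By (b) and Menger's theorem, all cells can be given two short paths to the core, with no edge used twice. One more round makes the core meet every cell.
\item Every vertex outside the core then hangs from it in a tree with $O(H)$ vertices. We repeatedly halve the sizes of these trees. The number of colors used forms a geometric series.
\item For Theorem \ref{thm:iso} we replace the hitting time by the minimizer of a convex functional. For Theorem \ref{thm:vt} we look at a ball of radius $\sqrt{\diam(G)}$. If it is large, random geodesics supply the paths in (c). If it is small, the graph has polynomial growth and Theorem \ref{thm:iso} applies.
\end{enumerate}

\section{Proof of Theorem \ref{thm:mix}}\label{sec:mix}

In Lemmas \ref{lem:color}--\ref{lem:drain}, $G$ is a connected bridgeless graph of diameter $D$, in which parallel edges are allowed.

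\subsection{Coloring the edges}
Let $C\subseteq V$ be nonempty. An \emph{ear} of $C$ is a walk of length at least two that has both ends in $C$ and no inner vertex in $C$. Take a family of ears of $C$, which may share vertices and edges. Suppose that each edge they use has been given one direction and one label from $\{1,\dots,k\}$, so that every ear follows the directions and has strictly increasing labels. We then call the union of $C$ and the vertex sets of the ears a \emph{$k$-extension} of $C$, and we say that the extension has \emph{cost} $k$. Let $\cost(G)$ be the least total cost of a sequence of extensions leading from a single vertex to $V$. The current set in such a sequence is the \emph{core}.

\begin{lemma}\label{lem:color}
We have $rc(G)\le\cost(G)$, and $G$ has an orientation of diameter at most $2\cost(G)$.
\end{lemma}

\begin{proof}
Let $C'$ be a $k$-extension of $C$, and suppose that $G[C]$ has been rainbow connected with $q$ colors. Use the labels as $k$ new colors, and color the other new edges of $G[C']$ arbitrarily. Let $x,y\in C'\setminus C$. Fix an occurrence of each on an ear, and let $i,j$ be the labels of the edges entering these occurrences. We may assume that $i\le j$. The part of the first ear before $x$ has labels at most $i$. The part of the second ear after $y$ has labels greater than $j$. Joining their ends by a rainbow path of $G[C]$ gives a walk from $x$ to $y$ with no repeated color, and this walk contains a rainbow path. If $x$ or $y$ is in $C$, we omit the corresponding part. Thus $rc(G[C'])\le q+k$.

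The directions give every new vertex a directed path to $C$ and one from $C$, each of length at most $k$. So the oriented diameter grows by at most $2k$. Both claims follow by induction.
\end{proof}

The next lemma is an edge version of the classical $st$-numbering; compare \cite{IR}.

\begin{lemma}\label{lem:st}
Let $W\subseteq V\setminus C$. If contracting $C$ in $G[C\cup W]$ gives a $2$-edge-connected graph, then $C\cup W$ is a $2|W|$-extension of $C$.
\end{lemma}

\begin{proof}
By $2$-edge-connectivity, we can cover $W$ by adding paths one at a time. Each path has its ends, which may coincide, among the vertices already present, and has a nonempty interior of new vertices. These paths have at most $2|W|$ edges in total.

We direct the edges and keep them in a linear order with two properties. Each edge whose tail is outside $C$ comes after some edge entering that tail. Each edge whose head is outside $C$ comes before some edge leaving that head. For a covered vertex $u\notin C$, let $\alpha(u)$ be the first edge entering $u$ and let $\omega(u)$ be the last edge leaving it. Put $\alpha=-\infty$ and $\omega=+\infty$ on $C$. Then $\alpha(u)<\omega(u)$ for all $u$.

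If the next path has ends $u,v$, it follows that $\alpha(u)<\omega(v)$ or $\alpha(v)<\omega(u)$. Assume the former. Direct the path from $u$ to $v$, and insert its edges consecutively between $\alpha(u)$ and $\omega(v)$. Both properties are preserved.

At the end, label the edges by their positions in the order. For $u\in W$, go backwards from $\alpha(u)$ and forwards from $\omega(u)$ until $C$ is reached. This gives an increasing ear through $u$.
\end{proof}

\subsection{Tree building}
A \emph{forest on $C$} assigns a parent edge to each vertex outside $C$, in such a way that following parent edges always leads to $C$. The \emph{depth} of a vertex is the number of steps this takes. The \emph{branches} are the trees that remain when $C$ is deleted from the forest. A vertex counts as its own ancestor and descendant. If $C\subseteq C'$, keeping the parent edges of the vertices outside $C'$ gives a forest on $C'$, and each of its branches lies in an old branch.

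\begin{lemma}\label{lem:classes}
Take a forest on $C$ of depth at most $d$, and divide its branches into at most three classes. Call a non-forest edge \emph{good} if it joins two different classes, or if exactly one of its ends is in $C$. At cost $4d+2$ we can enlarge the core to a set that is closed under taking ancestors and contains both ends of every good edge.
\end{lemma}

\begin{proof}
Suppose first that there are two classes, red and blue. As in \cite{BCRR,KKS}, we label edges by depth, with separate labels for the two classes. Direct the parent edge of a red vertex of depth $i$ away from $C$ and label it $i$. Direct the parent edge of a blue vertex of depth $i$ towards $C$ and label it $2d+2-i$. Give each good edge the label $d+1$, and direct it from red to blue, from red to $C$, or from $C$ to blue. A good edge and the forest paths from its ends to $C$ form an increasing ear. So the required set is a $(2d+1)$-extension.

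With three classes, do this twice. First let only class $1$ be red. Then, in the forest that remains, let only class $2$ be red. An edge between classes $2$ and $3$ either has both ends in the core after the first round, or is good in the second.
\end{proof}

\begin{remark}\label{rem:three}
Suppose that each branch selects at most one edge leading to another branch. These edges define a graph on the branches in which no subgraph has more edges than vertices. Such a graph is $3$-colorable. So we can choose the classes in Lemma \ref{lem:classes} to make all selected edges good.
\end{remark}

\begin{lemma}\label{lem:sep}
Let $w$ be a positive weight function on $V$. Starting from a single vertex, at cost $8D+2$ we can build a core $C$ such that every component of $G-C$ has weight at most $w(V)/2$.
\end{lemma}

\begin{proof}
Take a breadth first search tree of $G$. It has a vertex $z$ whose removal leaves subtrees of weight at most $w(V)/2$. View the tree as a forest on $\{z\}$, of depth at most $2D$. Start with each branch in its own class, and merge the two lightest classes as long as there are at least four. Every class keeps weight at most $w(V)/2$. After we apply Lemma \ref{lem:classes}, each component of $G-C$ lies in one class.
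\end{proof}

\begin{lemma}\label{lem:small}
If there is a forest on $C$ whose branches have at most $s$ vertices each, then we can enlarge the core from $C$ to $V$ at cost $16s$.
\end{lemma}

\begin{proof}
It is enough to replace $s$ by $\lfloor s/2\rfloor$ at cost $8s$, and then iterate. Let $T_v$ be the set of descendants of a vertex $v\notin C$. In a branch $T$, the vertices with $|T_v|>s/2$ form a path $P_T$, possibly empty, that descends from the top of $T$. Every component of $T-P_T$ has at most $s/2$ vertices. So it suffices to bring all the paths $P_T$ into the core.

\smallskip\noindent{\sc Step 1:} Edges between branches.
For each branch $T$, consider the vertices $v\in P_T$ for which some edge joins $T_v$ to another branch. If there are any, take the deepest one and select such an edge. Apply Lemma \ref{lem:classes} and Remark \ref{rem:three}, at cost $4s+2\le6s$, and let $C'$ be the new core. It is closed under taking ancestors, so it contains all the vertices just considered. Hence, if $v\in P_T\setminus C'$, then $T_v$ is disjoint from $C'$ and sends no edge to another branch.

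\smallskip\noindent{\sc Step 2:} Edges within a branch.
Let $\Gamma_T$ be obtained from $G[C'\cup T]$ by contracting $C'$. The parent edges of the vertices of $T\setminus C'$ form a spanning tree of $\Gamma_T$. Let $v\in P_T\setminus C'$. Since $G$ is bridgeless, some edge other than the parent edge of $v$ leaves $T_v$. By Step 1, this edge ends in $C\cup T$. So the parent edge of $v$ is not a bridge of $\Gamma_T$.

It follows that $P_T\setminus C'$ lies in the $2$-edge-connected component of $\Gamma_T$ that contains the contracted vertex. By Lemma \ref{lem:st}, we can add this component to the core at cost $2s$. The ears used for different branches have no edge in common, so a single $2s$-extension handles all branches.
\end{proof}

\subsection{Joining cells to the core}

\begin{lemma}\label{lem:cells}
Take a family of edge disjoint connected subgraphs of $G-C$, called \emph{cells}, each of diameter at most $\ell$. Suppose that some edges of $G$ are red and some others are blue, and that each cell is joined to $C$ by a red path and by a blue path, both of length at most $d$. Then some $(2d+\ell)$-extension of $C$ meets every cell.
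\end{lemma}

\begin{proof}
Run breadth first search from $C$ to depth $d$ along red edges, and let $R$ be the set of vertices reached outside $C$. Define $B$ in the same way with blue edges. The sets $R$ and $B$ may intersect. Direct a red search edge at depth $i$ away from $C$ and label it $i$. Direct a blue search edge at depth $i$ towards $C$ and label it $2d+\ell+1-i$.

In each cell take a shortest path from $R$ to $B$, possibly of length zero. Only its first vertex is in $R$, and only its last is in $B$, so it contains no search edge. Direct it from $R$ to $B$ and label its edges $d+1,d+2,\dots$. No edge is labeled twice, since the cells are edge disjoint. Each of these paths, preceded by a red search path and followed by a blue one, is an increasing ear.
\end{proof}

We come to the main lemma. Given a function $\varphi$ on $V$, call an edge \emph{steep from $x$ to $y$} if its ends $x,y$ satisfy $\varphi(x)\ge\varphi(y)+1$.

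\begin{lemma}\label{lem:drain}
Let $L$ be a positive integer and let $\varphi:V\to[0,L]$. Suppose that, for every $U\subseteq V\setminus C$,
\begin{equation}\label{cut}
\text{at least $|U|/L$ edges are steep from $U$ to $V\setminus U$.}
\end{equation}
Then we can enlarge the core from $C$ to $V$ at cost $146L$.
\end{lemma}

\begin{proof}
Put $m=2L$ and take any forest on $C$.

\smallskip\noindent{\sc Step 1:} Choosing the cells.
While some remaining vertex outside $C$ has at least $m$ remaining descendants, take a deepest such vertex $v$ and remove the tree $K$ formed by these descendants. The trees removed are vertex disjoint. Each has at least $m$ vertices, and each component of $K-v$ has fewer than $m$. The vertices never removed hang from $C$ in branches with fewer than $m$ vertices.

If $|K|\le4m$, make $K$ a cell and call $V(K)$ its \emph{terminal set}. Otherwise call $K$ \emph{large}. In this case choose two disjoint unions $S_1,S_2$ of components of $K-v$, with $m\le|S_i|\le2m-2$. Make $K[S_i\cup\{v\}]$ a cell with terminal set $S_i$, for $i=1,2$. The cells are edge disjoint and have diameter at most $4m$. The terminal sets are disjoint and have at least $m$ vertices each.

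\smallskip\noindent{\sc Step 2:} Meeting the cells.
Form a network with a source, one node for each terminal set, the vertices of $V\setminus C$, and $C$ as the sink. Join the source to each terminal node by an arc of capacity $2$. Join each terminal node to the vertices of its set by arcs of infinite capacity. Give capacity $1$ to each steep edge out of a vertex of $V\setminus C$, in its steep direction.

Suppose that there are $N$ terminal sets. Consider a cut of finite capacity, and let $U$ be the set of vertices of $G$ on the source side. If $U$ contains exactly $t$ terminal sets, then $|U|\ge2Lt$. By \eqref{cut}, the capacity of the cut is at least $2(N-t)+|U|/L\ge2N$. So there is an integral flow of value $2N$.

This flow gives two steep paths from each terminal set to $C$. An edge is steep in at most one direction, so all these paths are edge disjoint. Each has length at most $L$, because $\varphi$ takes values in $[0,L]$. Color one path of each pair red and the other blue. By Lemma \ref{lem:cells}, at cost $2L+4m=10L$ the core meets every cell.

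\smallskip\noindent{\sc Step 3:} Finishing.
Let $K$ be a large tree whose top vertex $v$ is not yet in the core. Then the core meets both $S_1$ and $S_2$. So $K$ contains a path through $v$, of length at most $4m$, which is an ear of the core. These ears are disjoint for different $K$, and we add all of them at cost $4m=8L$.

Now root each tree $K$ at a core vertex, using $v$ if $K$ is large. Let the vertices never removed in Step 1 keep their old parent edges. This gives a forest on the core whose branches have at most $4m=8L$ vertices. Lemma \ref{lem:small} completes the process at cost $128L$. The total cost is $146L$.
\end{proof}

\subsection{Hitting times}
Let $G$ now be any connected graph with $n\ge2$ vertices, and let $G^+$ be obtained by doubling each bridge. Then $G^+$ is bridgeless and has the same distances as $G$. Color $G^+$ by Lemma \ref{lem:color}, and then give each bridge of $G$ a new color of its own. Every rainbow path of $G^+$ yields a rainbow path of $G$, and so
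\begin{equation}\label{bridges}
rc(G)\le b+\cost(G^+).
\end{equation}
We apply the lemmas above to $G^+$, while degrees and random walks refer to $G$. It is enough to check \eqref{cut} in $G$.

We have $H\ge1$, since $\pi(V\setminus\{x\})\ge1/2$ for some $x$. The ball of radius $\lfloor H\rfloor$ around any vertex has $\pi$-measure greater than $1/2$, because reaching its complement takes more than $H$ steps. Any two such balls intersect, so $\diam(G)\le2H$.

Apply Lemma \ref{lem:sep} with $w=\deg$, at cost at most $16H+2$. Let $h(x)=\mathbf E_x\tau_C$. If $x$ lies in a component $U$ of $G-C$, then a walk from $x$ reaches $C$ exactly when it first leaves $U$. Since $\pi(V\setminus U)\ge1/2$, we get $0\le h\le H$.

Conditioning on the first step of the walk gives $\sum_{y\sim x}(h(x)-h(y))=\deg(x)$ for $x\notin C$. Sum this over an arbitrary set $U\subseteq V\setminus C$. The edges inside $U$ cancel, leaving
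\[
\sum_{xy\in E,\ x\in U,\ y\notin U}\bigl(h(x)-h(y)\bigr)=\vol(U).
\]
There are at most $\vol(U)$ terms, so those smaller than $1/2$ contribute at most $\vol(U)/2$. Every other term is at most $H$. Thus at least $\vol(U)/(2H)$ terms are at least $1/2$.

This proves \eqref{cut} for $\varphi=2h$ and $L=\lceil2H\rceil$. By Lemma \ref{lem:drain},
\[
\cost(G^+)\le16H+2+146(2H+1)\le500H .
\]
Together with \eqref{bridges}, this proves Theorem \ref{thm:mix}. For the algorithmic claim, note that $h$ solves a linear system and that we may take $L=\lceil2\max h\rceil$. All other steps are graph searches or a maximum flow computation.
\qed

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

We treat both versions together, and we write $w(x)$ for $w(\{x\})$. If $U$ is a ball, then the next ball with the same center has weight at least $w(U)+\partial(U)$. So, among the balls with a given center and weight at most $w(V)/2$, at most $\psi_j$ have weight in $[2^j,2^{j+1})$. Hence every ball of radius $\Psi$ has more than half of the weight, and $\diam(G)\le2\Psi$.

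Apply Lemma \ref{lem:sep} to $G^+$ with the weight $w$, at cost at most $16\Psi+2$. Put $L=2\Psi$. Among the functions $\varphi:V\to\{0,1,\dots,L+1\}$ that vanish on $C$, choose one that minimizes
\[
J(\varphi)=\sum_{xy\in E}\max\bigl\{|\varphi(x)-\varphi(y)|-1,\,0\bigr\}-\frac1L\sum_{x\in V}w(x)\varphi(x).
\]
This functional is suggested by the dual of a minimum cost flow problem.

\begin{lemma}\label{lem:range}
We have $\varphi\le L$.
\end{lemma}

\begin{proof}
Let $M=\max\varphi$ and fix a vertex at which $M$ is attained. For $1\le t\le M$, let $U_t$ be the component containing this vertex in the subgraph induced by $\{\varphi\ge t\}$. It avoids $C$, so $w(U_t)\le w(V)/2$. Along every edge leaving $U_t$, the function $\varphi$ drops by at least $1$.

Lowering $\varphi$ by $1$ on $U_t$ cannot decrease $J$. Hence the drop is $2$ or more on at most $w(U_t)/L$ of these edges. For $t\ge2$, each of the other edges leaving $U_t$ ends in $U_{t-1}$. If $2^j\le w(U_t)<2^{j+1}$, then in both versions
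\[
w(U_{t-1})-w(U_t)\ \ge\ \partial(U_t)-\frac{w(U_t)}{L}\ \ge\ \frac{w(U_t)}{2\psi_j}\ \ge\ \frac{2^j}{2\psi_j},
\]
where we used $L\ge2\psi_j$. So at most $2\psi_j$ of the sets $U_t$ have weight in $[2^j,2^{j+1})$. Summing over $j$ gives $M\le2\Psi$.
\end{proof}

Let $U\subseteq V\setminus C$. By Lemma \ref{lem:range}, we are allowed to raise $\varphi$ by $1$ on $U$. In the first sum of $J$, the term of each edge that is steep from $U$ to $V\setminus U$ increases by $1$, and no other term increases. Since $J$ cannot decrease, there are at least $w(U)/L\ge|U|/L$ such edges. This is \eqref{cut}, and Lemma \ref{lem:drain} gives
\begin{equation}\label{costpsi}
\cost(G^+)\le16\Psi+2+292\Psi\le310\Psi .
\end{equation}
In the edge version, $\psi_j\le\lceil1/\Phi\rceil$ and there are $O(\log n)$ values of $j$. Theorem \ref{thm:iso} now follows from \eqref{bridges}.
\qed

\begin{proof}[Proof of Corollary \ref{cor}]
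Part (i) follows from Theorem \ref{thm:iso} and \eqref{trivial}, since a graph of bounded degree has diameter $\Omega(\log n)$.

In (ii), the distance of the simple walk from $\pi$ after $t$ steps is at most $\frac12\sqrt n(\lambda/r)^t$, so Theorem \ref{thm:mix} applies. For fixed $r\ge3$, \whp\ $G(n,r)$ is $r$-connected \cite{Bol} and has $\lambda\le2\sqrt{r-1}+o(1)$ \cite{Fr}.

For (iii), Fountoulakis and Reed \cite[Lemmas 2.1 and 2.3]{FR} show that \whp\ the following holds, with constants depending on $c$. Every connected set $U$ in the giant component spans $O(|U|)$ edges. If also $|U|\ge A_1\log n$ and $\pi(U)\le1/2$, then $\Omega(|U|)$ edges leave $U$. Such sets have $\vol(U)=O(\partial(U))$ in the edge version. So do the connected sets with $|U|<A_1\log n$ and $\vol(U)\ge A_2\log n$, for a large enough constant $A_2$, since they span only $O(\log n)$ edges. Hence $\psi_j=O(1)$ when $2^j\ge A_2\log n$. For smaller $j$ we use $\psi_j\le2^{j+1}$. Thus $\Psi=O(\log n)$. Finally, \whp\ the giant component has $\Theta(n)$ vertices of degree one, so $b=\Theta(n)$.
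\end{proof}

\section{Proof of Theorem \ref{thm:vt}}\label{sec:vt}

Let $G$ be connected and vertex-transitive, with diameter $D$. We may assume that $n\ge3$. Every connected graph has a vertex that is not a cut vertex, so $G$ has no cut vertex and hence no bridge. By Lemma \ref{lem:color} it suffices to show that $\cost(G)=O(D)$.

We first put the quadratic bound of \cite{BCRR}, with a worse constant, into the form we need.

\begin{lemma}\label{lem:quad}
If every vertex is within distance $r$ of $C$, then we can enlarge the core from $C$ to $V$ at cost $6r^2$.
\end{lemma}

\begin{proof}
Take a breadth first search forest on $C$. Since $G$ is bridgeless, some non-forest edge leaves each branch. By Lemma \ref{lem:classes} and Remark \ref{rem:three}, at cost $4r+2$ we can add all vertices of depth one to the core. This reduces $r$ by one, and $\sum_{i=1}^r(4i+2)\le6r^2$.
\end{proof}

In particular $\cost(G)\le6D^2$, so we may assume that $D$ exceeds any given absolute constant. Let $\beta(r)$ be the number of vertices in a ball of radius $r$. For $x\in V$, choose $y$ uniformly from the ball of radius $r$ around $x$, and let $P^r_x$ be a uniformly random shortest path from $x$ to $y$. By transitivity, $\sum_x\Pr(u\in P^r_x)$ does not depend on $u$. Each path has at most $r+1$ vertices, so
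\begin{equation}\label{load}
\sum_{x\in V}\Pr(u\in P_x^r)\le r+1\qquad\text{for every }u\in V .
\end{equation}
Put $a=\lceil\sqrt D\,\rceil$.

\subsection{Case 1: $\beta(a)\ge32(D+1)^2$}
Apply Lemma \ref{lem:sep} with unit weights, at cost $8D+2$. Choose a maximal set of vertices with pairwise distances greater than $2a$. The balls of radius $a$ around these vertices are disjoint. Let the cells be the subgraphs induced by those balls that avoid $C$.

For $x\notin C$, the other end of $P_x^D$ is uniform on $V$. With probability at least $1/2$ it lies outside the component of $G-C$ containing $x$, and then the path meets $C$. For a cell $K$, define a random path $Q_K$ as follows. Pick $x\in K$ uniformly, sample $P_x^D$ conditioned on meeting $C$, and stop it at its first vertex in $C$. By \eqref{load},
\[
\sum_K\Pr(u\in Q_K)\le\frac{2(D+1)}{\beta(a)}\qquad\text{for every }u\in V .
\]

For each cell sample a red and a blue copy of $Q_K$, all independently. Let $\mathcal E_{K,K'}$ be the event that the red path of $K$ shares a vertex with the blue path of $K'$, where $K=K'$ is allowed. A path has at most $D+1$ vertices. So for fixed $K$,
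\[
\sum_{K'}\Pr(\mathcal E_{K,K'})\le\frac{2(D+1)^2}{\beta(a)}\le\frac1{16},
\]
and the same bound holds when $K'$ is fixed and $K$ varies.

Each event depends on two of the sampled paths, and the events depending on either of these paths have total probability at most $1/8$. The general Lov\'asz Local Lemma \cite{AS} applies with the weights $2\Pr(\mathcal E_{K,K'})$. It gives an outcome in which no red path meets a blue path.

By Lemma \ref{lem:cells}, at cost $2D+2a$ the core meets all the chosen balls. Every vertex is within distance $2a$ of the center of one of them, and so within distance $3a$ of the core. Lemma \ref{lem:quad} finishes at cost $54a^2$. The total cost is $O(D)$.

\subsection{Case 2: $\beta(a)<32(D+1)^2$}
We use the following theorem of Tessera and Tointon \cite[Corollary 1.5]{TT}, in the case of exponent $4$. There is an absolute constant $A_0\ge1$ such that, in any locally finite vertex-transitive graph, if $\beta(r)\le r^5/A_0$ for some $r\ge A_0$, then
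\[
\beta(s)\le A_0(s/r)^4\beta(r)\qquad\text{for all }s\ge r .
\]

In the present case $\beta(a)\le128a^4$, and we may assume that $a\ge128A_0^2$. The theorem with $r=a$ gives $\beta(s)\le128A_0s^4\le s^5/A_0$ for all $s\ge a$. Applying it again with $r=s$ gives
\begin{equation}\label{doubling}
\beta(2s)\le16A_0\,\beta(s)\qquad\text{for all }s\ge a .
\end{equation}

We now bound $\Psi$ in the vertex version, using the standard isoperimetric argument for transitive graphs (see \cite{BS,CS}). Suppose that $|U|\le\beta(r)/2$. For each $x\in U$, the path $P_x^r$ ends outside $U$ with probability at least $1/2$. It then contains one of the $\partial(U)$ outside neighbors of $U$. By \eqref{load}, $|U|/2\le(r+1)\partial(U)$. Therefore
\[
\psi_j\le2(r_j+1),\qquad\text{where }r_j=\min\bigl\{r:\beta(r)\ge\min\{n,2^{j+2}\}\bigr\}\le D .
\]
Note that $\beta(r_j)\ge2^j$.

If $r_j\le a$, then $2^j\le128a^4$. These values of $j$ contribute $O(a\log a)=O(D)$ to $\Psi$. For any other $j$ we have $s<r_j\le2s$, where $s=2^ia<D$ for some $i\ge0$. By \eqref{doubling},
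\[
\beta(s)/4<2^j\le\beta(2s)\le16A_0\,\beta(s).
\]
So each $i$ accounts for $O(1)$ values of $j$, and together they contribute $O(2^ia)$. Summing over $i$ gives $\Psi=O(D)$. By \eqref{costpsi}, $\cost(G)=O(D)$, which proves Theorem \ref{thm:vt}.
\qed

\medskip
All three proofs bound $\cost(G^+)$. When $G$ is bridgeless we have $G^+=G$, so the bounds on the oriented diameter stated in the introduction follow from Lemma \ref{lem:color}.

\section{Conclusion}\label{sec:concl}

We have shown that the trivial bound \eqref{trivial} has the right order for all bounded degree expanders and for all vertex-transitive graphs. Both classes allow traffic between all pairs of vertices to be routed with little congestion, which suggests a common generalization.

\medskip\noindent{\bf Problem:} Let $w\ge1$ be a weight function on $V$. Suppose that $w(x)w(y)/w(V)$ units of flow can be sent between every two vertices $x,y$ simultaneously, along paths of length at most $L$, with total load at most $L$ on each edge. Is $rc(G)\le b+O(L)$?

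\medskip
A positive answer would remove the use of \cite{TT}, which currently makes the constant in Theorem \ref{thm:vt} ineffective. It would also be interesting to find the best value of that constant, and to know whether our theorems have analogues for rainbow vertex connection.

\end{document}
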